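\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ring}{\mathfrak{o}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\zzz}{\mathfrak{z}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

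\title{A short proof of the factorization formula\\ for Petersson products of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of M.~Viazovska, the regularized Petersson product of a binary theta series of prime discriminant with an integral weakly holomorphic cusp form of weight one equals $\log|\alpha|$, where $\alpha$ lies in the Hilbert class field and has an explicit factorization. We give a short proof. A single lemma on quaternion orders yields both the absolute value of $\alpha$ and its valuations, so that no height pairing is needed. The proof also covers the ramified prime, and it places $\alpha$ itself, not only a power of it, in the Hilbert class field.
\end{abstract}

\section{Introduction}

This paper is concerned with the algebraic numbers whose logarithms are regularized Petersson products of weight one modular forms.

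Let $D\equiv3\pmod 4$ be a prime and let $K=\Q(\sqrt{-D})$. We write $\ring$ for the ring of integers of $K$, $w$ for the number of its units, and $H\subset\C$ for the Hilbert class field. The class number of $K$ is odd. For an ideal class $\Bb$ and $t>0$ let $r_\Bb(t)$ count the integral ideals of norm $t$ in $\Bb$, and put $r_\Bb(0)=1/w$. Note that $r_\Bb=r_{\Bb^{-1}}$. With $\tau=u+iv\in\h$ and $q=\e(\tau)=e^{2\pi i\tau}$, the series
$$\Theta_\Bb=\sum_{\nu\in\Z/D\Z}e_\nu\sum_{t\equiv\nu^2\,(D)}(1+\delta_{0,\nu})\,r_\Bb(t)\,q^{t/D}$$
is a modular form of weight one for the Weil representation $\rho$ of the quadratic form $\nu^2/D$ on $\Z/D\Z$. A weakly holomorphic form $f\in M_1^!(\rho)$ satisfies $f_\nu=f_{-\nu}$, so its expansion can be written
$$f=\sum_{\nu\in\Z/D\Z}e_\nu\sum_{t\equiv\nu^2\,(D)}c(t)\,q^{t/D}.$$
We put $c(t)=0$ if $t$ is not a square modulo $D$. When $c(0)=0$, one defines
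$$(f,\Theta_\Bb)^\reg=\lim_{T\to\infty}\int_{\mathcal F_T}\sum_\nu f_\nu\,\overline{\Theta_{\Bb,\nu}}\;\frac{du\,dv}{v},$$
where $\mathcal F_T$ is the part $v<T$ of the standard fundamental domain of $\mathrm{SL}_2(\Z)$.

That such products are logarithms of algebraic numbers was found independently by M.~Viazovska \cite{V} and by W.~Duke and Y.~Li \cite{DL}. The factorization of these numbers was conjectured in \cite{DL}. It was obtained in \cite{V} from the local heights of Heegner points computed by Gross, Kohnen and Zagier \cite{GKZ}. S.~Ehlen \cite{Eh1,Eh2} gave a second proof, valid for all odd fundamental discriminants, using harmonic Maass forms and the special cycles of Kudla, Rapoport and Yang \cite{KRY}.

To state the result, let $\Pp$ be a prime of $H$ above a rational prime $p$ that does not split in $K$. The group $\mathrm{Gal}(H/K)$ permutes the primes above $p$ simply transitively, and exactly one of them, $\Pp_1$, is stable under complex conjugation. Let $\Aa$ be the ideal class whose Artin symbol $\sigma_\Aa$ takes $\Pp$ to $\Pp_1$. Put
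$$\mu_p(t)=\tfrac12\,(1+\ord_p t)\quad\text{if $p$ is inert},\qquad \mu_p(t)=\ord_p t\quad\text{if }p=D.$$

\begin{theorem}\label{thm:main}
Let $\Bb$ be an ideal class, and let $f\in M_1^!(\rho)$ have integral coefficients with $c(0)=0$. There is a number $\alpha\in H^\times$ such that
$$(f,\Theta_\Bb)^\reg=\log|\alpha|$$
and such that, for every prime $\Pp\mid p$ of $H$,
\begin{align}
\ord_\Pp(\alpha)&=0&&\text{if $p$ splits in $K$},\label{eq:split}\\
\ord_\Pp(\alpha)&=-4\sum_{t>0}c(-t)\,r_{\Bb\Aa^2}(t/p)\,\mu_p(t)&&\text{otherwise}.\label{eq:nonsplit}
\end{align}
\end{theorem}

\begin{remark}\label{rem:correction}
This is Theorem 1 of \cite{V}, with the ramified prime added and the multiplicities corrected. (We always refer to the 2012 preprint.) In the notation used there, \eqref{eq:nonsplit} for inert $p$ reads
$$\ord_\Pp(\alpha)=-2\sum_{t<0}\sum_\nu(1+\delta_{0,\nu})\,c_\nu(t)\,r_{\Bb\Aa^2}(-t/p)\,\frac{1+\ord_p t}{2}.$$
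The formula printed in \cite{V} lacks the factors $-2$ and $1+\delta_{0,\nu}$, and has $\ord_p t$ as its last factor. Section~\ref{sec:example} shows that it cannot hold in that form. Our multiplicities agree with those of \cite[Theorems 1.2 and 1.3]{Eh2}.
\end{remark}

\begin{remark}
The argument of \cite{V} clears denominators along the way, and the statements of \cite{Eh2} contain an auxiliary integer $r$. Thus both give the assertion for some positive multiple of $f$. The passage to $f$ itself is the only purpose of Section~\ref{sec:field}, which can be skipped by a reader who is content with a multiple.
\end{remark}

Like both earlier proofs, ours obtains $\alpha$ from a CM value of a Borcherds product on a modular curve. This idea comes from \cite{V}, as does the device of adjusting the input so that the divisor misses the CM point. The simplification is in the evaluation. A point of $X_0(D)$ is an isogeny $\phi:E\to E'$, and we view the lattice of the theta lift as a group of homomorphisms modulo $\Z\phi$. At the CM point we have $E'=E$ and $\phi=\sqrt{-D}$. For any quaternion order $\Oo\supset\ring$ the reduced trace gives a splitting
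$$\Oo/\Z\sqrt{-D}\;\cong\;\Z\oplus\Oo/\ring .$$
Applied to the endomorphisms of the period lattice, this computes $|\alpha|$. Applied to the endomorphisms of $E$ modulo $\Pp$, it computes $\ord_\Pp(\alpha)$ by the same summation. N\'eron's theory, the height formulas of \cite{GKZ}, explicit models of quaternion orders and counts of embeddings all drop out, and we use no Maass forms. Outside Section~\ref{sec:field} we rely on Borcherds' theorem, the results of Deuring and Gross on the reduction of CM curves, and the regular model of $X_0(D)$. The earlier proofs rest on these as well.

The ingredients have precedents. Gross's theorem is used to compute valuations in \cite{GZ,KRY,BY,Eh1}, and the behaviour of endomorphism rings under the class group is described in \cite{KRY,Eh1}. That an isogeny deforms along a principal divisor underlies the work of Gross and Keating \cite{GK}, and B.~Zhu \cite{Zhu} treats special cycles on $X_0(N)$ from that point of view.

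The plan of the paper is the following. Section~\ref{sec:lattice} describes the lattice and recalls Borcherds' theorem, and Section~\ref{sec:cm} proves the splitting. In Section~\ref{sec:seesaw} we construct the Borcherds product. We factor it locally in Section~\ref{sec:local} and find the field of its CM values in Section~\ref{sec:field}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the last section works out the next example.

\medskip
\noindent{\bf Example.} Let $D=11$, let $\Theta$ be the theta series of the only ideal class, and let $f=(j-746)\,\Theta$. Then
\begin{equation}\label{eq:example}
(f,\Theta)^\reg=-4\log\big(2^{13}\cdot7\cdot\sqrt{11}\,\big).
\end{equation}

\section{Lattices and Borcherds products}\label{sec:lattice}

Let $M$ be a lattice with an integral quadratic form $\deg$, and let $\phi\in M$ have degree $D$. For $x\in M$ put
$$d(x)=\big(\deg(x+\phi)-\deg x-D\big)^2-4D\deg x .$$
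Then $-d(x)/4D$ is the degree of the component of $x$ orthogonal to $\phi$. In particular, $d$ is a quadratic form on $M/\Z\phi$.

For $z\in\h$ let $\Lambda_z=\Z z+\Z$ and $\Lambda'_z=\Z z+D^{-1}\Z$. The inclusion of these lattices induces the isogeny $\phi=\phi_z:\C/\Lambda_z\to\C/\Lambda'_z$ that corresponds to the point $z$ of $X_0(D)$. Take $M=\Hom_\Z(\Lambda_z,\Lambda_z')$. If $x\in M$ sends $z$ to $a_1z+a_3/D$ and $1$ to $a_2z+a_4/D$, then $\deg x=a_1a_4-a_2a_3$. The map $x$ extends $\C$-linearly if and only if
$$P_x(z):=Da_2z^2+(a_4-Da_1)z-a_3=0 .$$
The assignment $x\mapsto P_x$ identifies $M/\Z\phi$ with the lattice
$$L'=\{Az^2+Bz+C\ :\ A\in D\Z,\ B,C\in\Z\},$$
which does not depend on the point, and $d(x)$ is the discriminant of $P_x$. With the form $Q=d/4D$, it is the dual of the even lattice $L$ of signature $(2,1)$ defined by $2D\mid B$. Thus $L'/L=\Z/2D\Z$. If we write $B\equiv D\kappa+2\nu$ with $\kappa\in\Z/2\Z$ and $\nu\in\Z/D\Z$, then
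\begin{equation}\label{eq:disc}
Q\equiv-\kappa^2/4+\nu^2/D\pmod\Z .
\end{equation}

An $\mathbb R$-linear map $x:\C\to\C$ is the sum of a linear part $x^+$ and an antilinear part $x^-$. The antilinear maps form a positive definite plane for $Q$, whose orthogonal complement consists of the polynomials vanishing at $z$. This is the usual identification of $\h$ with the Grassmannian of $L$.

Let $\rho_L$ be the Weil representation of $L$. A form $F\in M^!_{1/2}(\rho_L)$ satisfies $F_\lambda=F_{-\lambda}$, so its components can be written $F_\lambda=\sum_{d\equiv\lambda^2\,(4D)}b(d)\,q^{d/4D}$. Its theta lift is
\begin{equation}\label{eq:lift}
\Phi(z)=\lim_{T\to\infty}\int_{\mathcal F_T}\sum_{x\in L'}F_x(\tau)\;q^{Q(x^-)-Q(x)}\;\overline{q^{Q(x^-)}}\;\frac{du\,dv}{v}.
\end{equation}
We denote by $\iota$ the Fricke involution $z\mapsto-1/Dz$. It is induced by an isometry of $L$ that acts on $L'/L$ by $\pm1$, and hence preserves $F$.

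\begin{theorem}[Borcherds {\cite[Theorem 13.3]{Bo1}}, \cite{Bo2}]\label{thm:borcherds}
Suppose that all $b(d)$ are integers and that $b(0)=0$. There is a meromorphic function $\Psi$ on $\h$ with the following properties.
\begin{itemize}
\item[(i)] For large $\Im z$ we have $\Psi(z)=\e(\varrho z)\prod_{m\ge1}(1-\e(mz))^{b(m^2)}$ with $\varrho\in\Q$.
\item[(ii)] $\Psi$ transforms under $\Gamma_0(D)$ by a character of finite order, and $|\Psi|$ is invariant under $\iota$.
\item[(iii)] The order of $\Psi$ at $z$ is $\frac12\sum b(d(x))$, summed over the nonzero $x\in L'$ with $P_x(z)=0$.
\item[(iv)] If every term of this sum vanishes, then $\Phi(z)=-4\log|\Psi(z)|$.
\end{itemize}
\end{theorem}

By (i) and (ii), some power $g=\Psi^n$ with $n\geq1$ is a rational function on $X_0(D)$ defined over $\Q$, and $g\circ\iota=\pm g$.

\section{Endomorphisms of CM elliptic curves}\label{sec:cm}

Let $\ccc$ be a fractional ideal in a class $\Cc$ and let $E_\ccc=\C/\ccc$. The isogeny $\phi=\sqrt{-D}:E_\ccc\to E_\ccc$ is isomorphic to $\phi_z$ for some $z=\zzz_\Cc\in K\cap\h$. By the theory of complex multiplication, the image of $\zzz_\Cc$ on $X_0(D)$ is defined over $H$, and $\sigma_\Aa$ takes it to the image of $\zzz_{\Cc\Aa^{-1}}$.

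Let $\Pp\mid\pp\mid p$ be primes of $H$, $K$ and $\Q$. Let $W$ be the ring of integers of the completed maximal unramified extension of $H_\Pp$; its maximal ideal is $\pp W$. The curve $E_\ccc$, with its action of $\ring$, has a model over $W$ with good reduction $\bar E_\ccc$ (see \cite{ST}). By Deuring's theorem, $\End(\bar E_\ccc)=\ring$ if $p$ splits. Otherwise $\End(\bar E_\ccc)$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. In that case Gross's theorem on canonical liftings \cite[Proposition 3.3]{Gr}, with the Serre--Tate theorem, gives
\begin{equation}\label{eq:gross}
\End_{W/\pp^kW}(E_\ccc)=\ring+\pp^{k-1}\End(\bar E_\ccc)\qquad(k\ge1).
\end{equation}

The next lemma treats the infinite place and the primes $\Pp_1$ together.

\begin{lemma}\label{lem:split}
Let either $\Oo=\End_\Z(\ccc)$ and $\Delta=-1$, or $\Oo=\End(\bar E_\ccc)$ and $\Delta=p$, where $p$ does not split and the reduction is taken at $\Pp_1$. There are a fractional ideal $\bbb\in\Cc^2$ and an isomorphism of left $\ring$-modules $\Oo/\ring\to\bbb$, $x\mapsto\beta$, such that
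$$\Oo/\Z\phi\longrightarrow\Z\oplus\bbb,\qquad x\longmapsto(s,\beta),\quad s=\tr x,$$
is bijective and
$$d(x)=-Ds^2-4\Delta\,\Nm(\beta)/\Nm(\bbb).$$
\end{lemma}

\begin{proof}
In both cases $\Oo$ is a quaternion order with $\Oo\cap K=\ring$, the degree is the reduced norm, and the Gram determinant of $\Oo$ is $\Delta^2$. The trace $\ring\to\Z$ is onto with kernel $\Z\phi$, so $\Oo/\Z\phi\to\Z\oplus\Oo/\ring$ is bijective.

Decompose $x\in\Oo$ orthogonally as $x^++x^-$, where $x^+\in K$ and $x^-a=\bar ax^-$ for $a\in K$. The component of $x$ orthogonal to $\phi$ is $s/2+x^-$, whence $d(x)=-Ds^2-4D\deg x^-$. The elements $x^-$ form a left $\ring$-module isomorphic to $\Oo/\ring$. Write it as $\bbb y$ with a fractional ideal $\bbb$, and define $\beta$ by $x^-=\beta y$. Then $\deg x^-$ is a constant multiple of $\Nm(\beta)/\Nm(\bbb)$. The first of these two forms has Gram determinant $\Delta^2/D$ and the second has Gram determinant $D$. The first has the sign of $\Delta$, so the constant is $\Delta/D$.

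It remains to find the class of $\bbb$. Let first $\ccc=\ring$. Complex conjugation preserves the lattice $\ring$, the invariant $j(\ring)$ and the prime $\Pp_1$. By transport of structure it gives, in both cases, a ring automorphism of $\Oo$ that is conjugation on $\ring$. Hence $\bbb\cong\bar\bbb$, and $\bbb$ is principal because the class number is odd. In general $E_\ccc=\ccc\otimes_\ring E_\ring$, and this construction commutes with reduction. Passing from $\ring$ to $\ccc$ therefore replaces $\Oo$ by $\ccc\,\Oo\,\ccc^{-1}$ and $\bbb$ by $\ccc\,\bar\ccc^{-1}\bbb$, which lies in $\Cc^2$.
\end{proof}

For every $m\ge0$ there are exactly $w\,r_{\Cc^2}(m)$ elements $\beta\in\bbb$ with $\Nm(\beta)/\Nm(\bbb)=m$.

\section{A see-saw identity}\label{sec:seesaw}

From now on $f$ is as in Theorem~\ref{thm:main}. Put $\theta_\kappa=\sum_{s\equiv\kappa\,(2)}q^{s^2/4}$, and index the components of forms for $\rho_L$ by the pairs $(\kappa,\nu)$ of \eqref{eq:disc}. The following is an integral version of a construction in \cite[Section 6]{V}.

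\begin{lemma}\label{lem:input}
There is a form $F\in M^!_{1/2}(\rho_L)$ with integral coefficients $b(d)$ such that
\begin{itemize}
\item[(a)] $F_{0,\nu}\theta_0+F_{1,\nu}\theta_1=wf_\nu$ for all $\nu$, that is, $\sum_{s\in\Z}b(4t-Ds^2)=w\,c(t)$ for all $t\in\Z$;
\item[(b)] $b(-Ds^2)=0$ for all $s\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let a dash denote $q\,d/dq$. We use the classical Wronskian identity $2(\theta_0\theta_1'-\theta_1\theta_0')=\eta^6$. It shows that the map $(A_0,A_1)\mapsto\eta^{-6}(-A_1,A_0)$ lowers the weight by $3$ and turns the representation of $(\theta_0,\theta_1)$ into its dual. By \eqref{eq:disc}, $\rho_L$ is the tensor product of this dual with $\rho$.

Put $G=D^2f'-\frac1{12}(D^2-1)E_2f$. Then $\frac w2G$ has integral coefficients, and $G-f'$ is a multiple of the Serre derivative $f'-\frac1{12}E_2f\in M_3^!(\rho)$. Hence $(\theta_\kappa G_\nu-2\theta_\kappa'f_\nu)$ is modular of weight $7/2$, as is the Rankin--Cohen bracket $(\theta_\kappa f'_\nu-2\theta_\kappa'f_\nu)$. So
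$$F_{0,\nu}=w\,\eta^{-6}\,(2\theta_1'f_\nu-\theta_1G_\nu),\qquad F_{1,\nu}=w\,\eta^{-6}\,(\theta_0G_\nu-2\theta_0'f_\nu)$$
defines an element of $M^!_{1/2}(\rho_L)$. It satisfies (a) by the Wronskian identity. Its coefficients are even integers, since those of $2\theta'_\kappa$ are integers.

To arrange (b), put $\psi=\eta^{-6}(-\theta_1,\theta_0)=(-2+\cdots,\ q^{-1/4}+\cdots)$ and
$$U=\sum_{a\in\ring/\sqrt{-D}}\big(E_2-6\,(\tr a)^2\big)\,q^{\Nm(a)}\,e_a ,$$
where $a$ runs over the inverse different and $e_a=e_\nu$ for $a\in\nu/\sqrt{-D}+\ring$. Since $(\tr a)^2=2\Nm(a)+a^2+\bar a^2$, the series $U$ is a linear combination of the Serre derivative of a theta series and a theta series with a harmonic polynomial. Thus $U\in M_3(\rho)$. Its coefficients are integers, and $U_0=1+O(q)$.

For $s\ge1$ consider the integral form $j^{\lfloor s^2/4\rfloor}\,\psi\otimes U\in M^!_{1/2}(\rho_L)$. Adding it to $F$ preserves (a), and keeps the coefficients of the components with $\kappa=0$ even. Its coefficient of index $-Dr^2$ is zero for $r>s$. For $r=s$ it is $1$ if $s$ is odd and $-2$ if $s$ is even. Working downwards from a large $s$, we can therefore remove all $b(-Ds^2)$ with $s\geq1$ by adding integral multiples of these forms. Then (a) with $t=0$ gives $b(0)=w\,c(0)=0$.
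\end{proof}

We fix such an $F$, its Borcherds product $\Psi$, and the rational function $g=\Psi^n$.

\begin{lemma}\label{lem:seesaw}
The function $\Psi$ has no zero or pole in $K\cap\h$, and
$$-4\log|\Psi(\zzz_\Cc)|=\frac{w^2}{2}\,(f,\Theta_{\Cc^2})^\reg .$$
\end{lemma}

\begin{proof}
An integral quadratic polynomial with a root in $K\cap\h$ has discriminant $-Ds^2$ for some integer $s$. By (b) and Theorem~\ref{thm:borcherds}, the first assertion follows and the left side equals $\Phi(\zzz_\Cc)$.

At this point $M=\End_\Z(\ccc)$. Write $x\in L'$ as $(s,\beta)$ by Lemma~\ref{lem:split} and put $t=\Nm(\beta)/\Nm(\bbb)$, so that $d(x)=4t-Ds^2$. The term of $x$ in \eqref{eq:lift} is $F_{\kappa,\nu}\,q^{s^2/4}\,\overline{q^{t/D}}$, where $\kappa\equiv s\pmod 2$ and $\nu=\nu(t)$ is either square root of $t$ modulo $D$. Summing over $s$ by (a), and then over $\beta$, we get
\[w^2\sum_{t\ge0}r_{\Cc^2}(t)\,f_{\nu(t)}\,\overline{q^{t/D}}=\frac{w^2}2\sum_\nu f_\nu\,\overline{\Theta_{\Cc^2,\nu}} .\qedhere\]
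\end{proof}

\section{Local equations of Heegner divisors}\label{sec:local}

Let $\mathcal Y$ be the moduli stack over $\Z$ of isogenies of degree $D$ between elliptic curves. We recall from \cite{DR,KM} that $\mathcal Y$ is regular, and is finite and flat over the stack of elliptic curves. Its fibre at $p\ne D$ is irreducible. Its fibre at $D$ has two components, which are exchanged by $\iota$. The order of a rational function along the component through the cusp $\infty$ is the least $p$-adic valuation of its Fourier coefficients. By Theorem~\ref{thm:borcherds}(i) and the relation $g\circ\iota=\pm g$, the function $g$ is therefore a unit at every generic point of every fibre (compare \cite[Section 7]{Eh1}).

Let $\phi:\bar E\to\bar E'$ be a point of $\mathcal Y(\overline{\F}_p)$. Let $R$ be the strictly henselian local ring of $\mathcal Y$ at this point, $\mm$ its maximal ideal, and $E\to E'$ the universal isogeny over $R$. The homomorphisms $E\to E'$ of a given degree are represented by a finite unramified $R$-scheme. As $R$ is strictly henselian, such a scheme is a disjoint union of closed subschemes of $\mathrm{Spec}\,R$. So every $x\in\Hom(\bar E,\bar E')$ has a smallest ideal $I_x\subset\mm$ modulo which it lifts, and the homomorphisms at a geometric point over a prime $\qq$ of $R$ are the $x$ with $I_x\subset\qq$. The ideal $I_x$ depends only on $\pm x$ modulo $\Z\phi$.

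\begin{theorem}\label{thm:local}
Each ideal $I_x$ is generated by one element $\omega_x$. Up to a unit of $R$,
$$g=\prod_{\pm x}\omega_x^{\,n\,b(d(x))},$$
where $x$ runs over the nonzero elements of $\Hom(\bar E,\bar E')/\Z\phi$ up to sign.
\end{theorem}

\begin{proof}
Put $I=I_x$. The obstruction to lifting the morphism $x$ from $R/I$ to $R/\mm I$ lies in $H^1(\bar E,x^*T_{\bar E'})\otimes I/\mm I$. The tangent bundle is trivial, so this space is isomorphic to $I/\mm I$. Let $\omega_x\in I$ represent the obstruction. Then $x$ lifts modulo $\mm I+\omega_xR$, and after a translation the lift is a homomorphism. Hence $I=\mm I+\omega_xR$, and $I=\omega_xR$ by Nakayama's lemma.

The product is finite because $d$ is negative definite on $\Hom(\bar E,\bar E')/\Z\phi$. Since $R$ is normal, it suffices to compare the orders of the two sides at each prime $\qq$ of height one.

Suppose that $p\in\qq$. Then $g$ is a unit at $\qq$. The $j$-invariant of $E$ at $\qq$ is transcendental over $\F_p$, so the only homomorphisms there are the multiples of $\phi$. Thus every $\omega_x$ in the product is a unit at $\qq$ too, and in particular is nonzero.

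Suppose that $p\notin\qq$. After embedding the residue field in $\C$, the isogeny at $\qq$ becomes some $\phi_z$. Both $\mathrm{Spec}\,R$ and $\h$ are unramified charts of the moduli stack, so orders at $\qq$ may be computed at $z\in\h$. The $x$ with $\omega_x\in\qq$ correspond to the nonzero $x\in L'$ with $P_x(z)=0$. Near $z$, the locus where such an $x$ remains a homomorphism is defined by $P_x=0$. Since $z$ is a simple root, $\omega_x$ has order one. The two sides now agree by Theorem~\ref{thm:borcherds}(iii).
\end{proof}

\section{The field of definition}\label{sec:field}

We know that $\Psi(\zzz_\Cc)^n\in H$. The integrality of the product expansion lets us replace $n$ by $2$.

\begin{lemma}\label{lem:field}
If $D>3$, then $\Psi(\zzz_\Cc)^2$ is an element of $H^\times$ times a root of unity.
\end{lemma}

\begin{proof}
Write $X=X_0(D)$ and, in this proof, $q=\e(z)$. An elliptic matrix of determinant $D$ that induces $\iota$ has trace divisible by $D$, hence trace zero. So the fixed points of $\iota$ on $X$ come from $K\cap\h$. The curve $X$ has either no elliptic points or two, of order $3$. These do not come from $K$, so $\iota$ exchanges them.

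Let $\gamma_2=E_4/\eta^8=j^{1/3}$ and $\xi(z)=\gamma_2(z)\gamma_2(Dz)$. The function $\xi$ has no zero in $K\cap\h$ and has double zeros above the elliptic points. Choose $a\in\Z$ such that the order of $\Psi_1=\Psi\xi^a$ above these points is divisible by $3$. Then $\Psi_1\in q^{\varrho_1}(1+q\Z[[q]])$ for some $\varrho_1\in\Q$, and $g_1=\Psi_1^m\in\Q(X)$ for $m=3n$.

The divisor $Z=\frac1m\,\mathrm{div}(g_1)$ is invariant under $\iota$. Its noncuspidal part is integral and avoids the fixed points of $\iota$, so that part has even degree. Its cuspidal part is $\varrho_1((0)+(\infty))$, and $\deg Z=0$. Hence $\varrho_1\in\Z$, and $Z$ defines a rational torsion point $[Z]$ of the Jacobian $J$ of $X$.

Let $p$ be a prime and write $m=p^km'$ with $p\nmid m'$. We claim that the point $m'[Z]$, whose order is a power of $p$, reduces to zero modulo $p$. If $p\neq D$, the reduction $\bar g_1$ is a nonzero function whose expansion is a $p^k$-th power in $\F_p((q))$. This field is separable over $\F_p(X)$, so $\bar g_1$ has a $p^k$-th root in $\F_p(X)$. The divisor of that root is the reduction of $m'Z$, which proves the claim. If $p=D$, the special fibre of the N\'eron model of $J$ is an extension of a group of order dividing $D-1$ by a torus \cite[Appendix]{Ma}. It has no point of order $D$, and the claim follows again.

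The kernel of reduction is the formal group $\hat J(p\Z_p)$. The logarithm is injective on it for odd $p$, and on $\hat J(4\Z_2)\supset2\hat J(2\Z_2)$ for $p=2$. Therefore $2[Z]=0$. Thus $\Psi_1^2$ is a constant multiple of a function in $\Q(X)$, and the leading coefficient shows that the constant is rational. Hence $\Psi_1(\zzz_\Cc)^2\in H^\times$. Finally, $\xi(\zzz_\Cc)^3=j(\ccc)^2$, and $j(\ccc)$ is a cube in $H$ by Weber's theorem \cite[Theorem 12.2]{Cox}, since $3\nmid D$.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

We first compute the valuations of $g(\zzz_\Cc)\in H^\times$ for an arbitrary class $\Cc$. The isogeny $\sqrt{-D}$ on the model of $E_\ccc$ over $W$ is a point of $\mathcal Y(W)$. It defines a local homomorphism $R\to W$, where $R$ is the local ring at its reduction. We apply this homomorphism to the product in Theorem~\ref{thm:local}.

An element $x\in\ring$ has $d(x)=-D(\tr x)^2$, so its exponent is zero by Lemma~\ref{lem:input}(b). If $p$ splits there are no other $x$, and $g(\zzz_\Cc)$ is a unit at $\Pp$.

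Suppose that $p$ does not split and that $\Pp=\Pp_1$. By Lemma~\ref{lem:split} the remaining $x$ are the pairs $(s,\beta)$ with $\beta\ne0$. Put $t=p\,\Nm(\beta)/\Nm(\bbb)$, so that $d(x)=-4t-Ds^2$. The valuation of the image of $\omega_x$ in $W$ is the largest $k$ for which $x$ lifts to $W/\pp^kW$. By \eqref{eq:gross} it is the largest $k$ with $\beta\in\pp^{k-1}\bbb$, and taking norms shows that $k=\mu_p(t)$. Summing over $s$ by Lemma~\ref{lem:input}(a), we obtain
\begin{align}
\ord_{\Pp_1}g(\zzz_\Cc)&=\frac n2\sum_{t>0}w\,r_{\Cc^2}(t/p)\,\mu_p(t)\sum_{s\in\Z}b(-4t-Ds^2)\label{eq:val}\\
&=N\sum_{t>0}c(-t)\,r_{\Cc^2}(t/p)\,\mu_p(t),\qquad\text{where }N=\frac{nw^2}2.\notag
\end{align}

Now choose $\Cc$ with $\Cc^2=\Bb^{-1}$, which is possible because the class number is odd. For any $\Pp$ above a nonsplit prime, applying $\sigma_\Aa$ gives $\ord_\Pp g(\zzz_\Cc)=\ord_{\Pp_1}g(\zzz_{\Cc\Aa^{-1}})$. Moreover $r_{\Cc^2\Aa^{-2}}=r_{\Bb\Aa^2}$ and $\Theta_{\Cc^2}=\Theta_\Bb$. Put $\gamma=g(\zzz_\Cc)^{-4}$. By Lemma~\ref{lem:seesaw},
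$$\log|\gamma|=N\,(f,\Theta_\Bb)^\reg,$$
and by the computation above the valuations of $\gamma$ are $N$ times the right sides of \eqref{eq:split} and \eqref{eq:nonsplit}. This is the theorem for $Nf$.

It remains to find $\alpha\in H^\times$ such that $\alpha^N/\gamma$ is a root of unity. If $D>3$, then $N=2n$ and $\gamma=(\Psi(\zzz_\Cc)^{-2})^N$, so Lemma~\ref{lem:field} provides $\alpha$. If $D=3$, then $H=K$ has class number one and finitely many units. All valuations of $\gamma$ are divisible by $N$, so $\alpha$ exists in this case too. \qed

\begin{remark}
One may prefer to place the factor $-2$ of Remark~\ref{rem:correction} in front of the logarithm. The resulting statement is also true: we can take $\alpha=\alpha_1^{-2}$ with $\alpha_1\in H$. For $D=3$ this holds because the valuations are even. For $D>3$ it follows from a theorem of Mazur \cite[Theorem 1]{Ma}, not used above, by which the order of $J(\Q)_{\rm tors}$ is the numerator of $(D-1)/12$. This number is odd, so $[Z]=0$ in the proof of Lemma~\ref{lem:field}, and that lemma holds for $\Psi(\zzz_\Cc)$ itself.
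\end{remark}

\section{Numerical example}\label{sec:example}

Let $D=11$ and $f=(j-746)\,\Theta$, and write $r$ for the ideal counting function of $K$. Its values at $1,3,4,5,9$ are $1,2,1,2,3$. Hence $c(0)=0$, and the principal part of $f$ is given by the table
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$t$&$2$&$6$&$7$&$8$&$10$&$11$\\ \hline
$c(-t)$&$3$&$2$&$1$&$2$&$1$&$1$\\ \hline
\end{tabular}
\end{center}
For $p=2$ the sum in \eqref{eq:nonsplit} is
$$c(-2)\,r(1)+c(-6)\,r(3)+2\,c(-8)\,r(4)+c(-10)\,r(5)=13 .$$
It equals $1$ for $p=7$ and for $p=11$, and it vanishes for all other nonsplit $p$. Since $H=K$, this proves \eqref{eq:example}.

Here $|\alpha|^2$ is the norm of $\alpha$. So every $\alpha\in H$ with $\log|\alpha|=(f,\Theta)^\reg$ has the valuations $-52$ at $2$ and $-4$ at $7$. The formula printed in \cite{V} gives $30$ and $2$. It therefore needs correction, and a constant factor alone would not suffice.

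As a check, note that the Borcherds product of $j-746$ in signature $(2,2)$ is $(j(z_1)-j(z_2))/(\eta(z_1)\eta(z_2))^2$. Its normalized derivative along the diagonal has absolute value $|j|^{2/3}\,|j-1728|^{1/2}$. At $j(\ring)=-2^{15}$ this is $2^{13}\cdot7\cdot\sqrt{11}$, the number in \eqref{eq:example}.

\end{document}
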